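\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathfrak d}

\title{Spherical integrals of commuting matrices\\ encode all multi-matrix models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spherical integral $\int\exp\{N\sum_{l\le d}\Tr(A_lUB_lU^*)\}\,dU$ over the orthogonal or unitary group, where all the matrices $A_l,B_l$ are real and diagonal. For $d=1$ its large $N$ limit is known in every regime. We prove that for $d=68$ the free energy of any polynomial model of Haar matrices is, up to a known factor and an arbitrarily small error, the difference of the free energies of two such integrals. It follows that the convergence of these integrals is equivalent to the full large deviation principle for independent Haar matrices, and to the equality of the $\limsup$ and $\liminf$ versions of microstates free entropy. It also follows that no algorithm computes their asymptotics.
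\end{abstract}

\section{Introduction}

\subsection{General framework and statement of the results}

Let $G_N$ be the orthogonal group if $\beta=1$ and the unitary group if $\beta=2$, with Haar probability measure $dU$. Let $\mu,\nu$ be compactly supported probability measures on $\RR^d$. Choose points $a_1,\dots,a_N$ and $b_1,\dots,b_N$ in their supports, with empirical measures converging to $\mu$ and $\nu$. Write $A_l$ and $B_l$ for the diagonal matrices formed by the $l$-th coordinates of these points. Our object is
\begin{equation}\label{sph}
F_N(\mu,\nu)=\frac1{N^2}\log\int\exp\Big\{N\sum_{l=1}^d\Tr(A_lUB_lU^*)\Big\}dU .
\end{equation}
The exponent equals $N\sum_{i,j}c_{ij}|U_{ij}|^2$, where the kernel $c_{ij}=\langle a_i,b_j\rangle$ has rank at most $d$.

For $d=1$ this is the Harish-Chandra--Itzykson--Zuber integral. When one matrix has small rank, Guionnet and Ma\"{\i}da \cite{GM} expressed its asymptotics through the $R$-transform (see also \cite{CS}, and \cite{BM} for coupled integrals). In full rank the limit is a one-dimensional variational problem, found by Matytsin \cite{Ma} and proved by Guionnet and Zeitouni \cite{GZ}. A convergent numerical scheme for it is given in \cite{MM}. These formulas underlie the solution of several matrix models and large deviation problems \cite{G04,BGH}.

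A long-standing aim is to treat in the same way the general integrals
\begin{equation}\label{gen}
F_N(P)=\frac1{N^2}\log\int\exp\big\{N\re\Tr P(U_1,\dots,U_k)\big\}\,dU_1\cdots dU_k ,
\end{equation}
where $P$ is a polynomial in $k$ non-commuting variables and their adjoints, or their Hermitian analogues. Convergence is known at small coupling \cite{CGM} and for special potentials \cite{GMS}. The large deviation upper bound of Biane, Capitaine and Guionnet \cite{BCG} holds in general, but microstates and non-microstates free entropy are now known to differ \cite{OAI,Je}. To our knowledge it is open whether the limit of \eqref{gen} always exists, and whether the $\limsup$ in Voiculescu's free entropy \cite{Vo} can be replaced by a $\liminf$.

The integral \eqref{sph} is the first step from $d=1$ towards \eqref{gen}. The case $d=2$ is that of two normal matrices. General kernels arise when one takes the polar decomposition of a Gaussian matrix with a variance profile, a model whose large deviations were studied in \cite{G02}. One could expect \eqref{sph} to remain close to the case $d=1$. There is only one Haar matrix, and the exponent is linear in the doubly stochastic matrix $(|U_{ij}|^2)$. By Birkhoff's theorem it is maximal at a permutation, so the zero temperature limit is a classical transport problem.

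Our main result says that \eqref{sph} already contains the whole of \eqref{gen}. Call a measure \emph{rational} if it has finitely many atoms, with rational coordinates and masses.

\begin{thm}\label{main}
Let $\beta=1$ or $2$ and $d=68$. There is an algorithm which takes a polynomial $P$ with coefficients in $\mathbb Q+i\mathbb Q$ and a rational $\delta>0$, and returns a rational $\kappa\in(0,1)$ and rational measures $\mu,\nu,\mu',\nu'$ on $\RR^d$ such that
\[
\limsup_{N\to\infty}\left|\frac{F_N(\mu,\nu)-F_N(\mu',\nu')}{\kappa^2}-F_{\lfloor\kappa N\rfloor}(P)\right|\le\delta .
\]
\end{thm}

The number $d$ does not depend on $P$, on the number of its variables, or on $\delta$. The theorem is proved in section \ref{red}. It has two consequences, both proved in section \ref{cons}. The first concerns the existence of the limit.

\begin{thm}\label{equiv}
Fix $\beta\in\{1,2\}$. The following statements are equivalent. All large deviation principles are at speed $N^2$.
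\begin{enumerate}
\item[(a)] $F_N(\mu,\nu)$ converges for all compactly supported $\mu,\nu$ on $\RR^{68}$.
\item[(b)] $F_N(P)$ converges for every polynomial $P$.
\item[(c)] For every $k$, the non-commutative law of $k$ independent Haar matrices satisfies a large deviation principle.
\item[(d)] For every $k$ and $R$, the same holds for $k$ independent matrices uniformly distributed among the self-adjoint matrices of norm at most $R$. In other words, Voiculescu's entropy $\chi_R$ is unchanged when its $\limsup$ is replaced by a $\liminf$.
\item[(e)] For every division of the rows and columns into finitely many blocks of given limiting proportions, the block sums $N^{-1}\sum_{i\in I,j\in J}|U_{ij}|^2$ of one Haar matrix jointly satisfy a large deviation principle.
\end{enumerate}
\end{thm}

We do not decide whether these statements are true. The second consequence is unconditional, and shows that the formulas of \cite{GM,GZ} have no effective analogue for several couplings.

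\begin{thm}\label{undec}
Let $\beta=1$ or $2$. No algorithm, given rational measures $\mu,\nu$ on $\RR^{68}$ and a rational $\delta>0$, computes $\limsup_N F_N(\mu,\nu)$ within $\delta$. The same is true of $\liminf_N F_N(\mu,\nu)$.
\end{thm}

Since $F_N(\mu,\nu)$ is computable for each $N$, there is in particular no computable rate of convergence. We have not tried to minimize the number $68$, and the case $d=2$ remains open.

Theorem \ref{undec} uses the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, which is known to make the maximization of traces of general polynomials uncomputable \cite{GH}. Reducing a polynomial to simpler expressions in larger matrices is also a familiar idea \cite{HT,CD}. Such reductions act on the energy, and by Birkhoff's theorem they cannot reach \eqref{sph}. The new point is that the \emph{entropy} can force $U$ away from the permutations. As in \cite{GM}, a small block of $U$ coupled to large blocks feels an effective potential which is the logarithm of a Gaussian determinant. In section \ref{loc} we choose the kernel so that this potential pins the small block to a fixed $3\times3$ matrix, up to six free Haar matrices. The algebraic facts behind this are in section \ref{rig}. The six Haar matrices are then used to build an arbitrary model.

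\subsection{Preliminary properties and notations}

We write $\tr$ for the normalized trace, $\|X\|$ for the operator norm and $\|X\|_2=(\tr X^*X)^{1/2}$. Distances $\dist$ are taken in $\|\cdot\|_2$. The letter $C$ denotes constants which do not depend on the dimension and can be computed from the data at hand. All estimates are for large dimension.

\subsubsection{Continuity and volumes}

\begin{fact}\label{cont}
$F_N(\mu,\nu)$ is $1$-Lipschitz in the kernel for the supremum norm, and up to $o(1)$ it does not depend on the choice of the points $a_i,b_j$. For both \eqref{sph} and \eqref{gen}, $F_{N+1}-F_N\to0$.
\end{fact}

Indeed $(|U_{ij}|^2)$ is doubly stochastic, and Haar matrices can be coupled so that $U_{N+1}-U_N\oplus1$ has rank at most one. We may therefore let $N$ run through the multiples of a fixed integer. We may also use computable real coefficients and round them at the end.

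\begin{fact}\label{vol}
If $S$ is a set of anti-Hermitian matrices of norm at most $1$, the Haar measure of $e^S$ is at least $e^{-CN^2}N^{\dim G_N/2}\,\mathrm{Leb}(S)$. For a rectangular or anti-Hermitian block of size at most $N$ with $D$ real parameters, the unit ball of the operator norm has Lebesgue measure at least $e^{-CN^2}N^{-D/2}$.
\end{fact}

The first claim follows from the Jacobian of the exponential map and the volume of $G_N$, and the second from the norm of a Gaussian matrix. In particular a ball of radius $r\le1$ in $G_N$ has measure at least $(r/C)^{N^2}$. Hence, if $E\ge0$ is a Lipschitz function on $G_N^k$ with minimum $o(1)$, the probability measure $\PP_\lambda\propto e^{-\lambda N^2E}dU$ satisfies
\begin{equation}\label{pen}
\PP_\lambda(E>\eta)\le\exp\{-N^2(\lambda\eta-C\log\lambda)\},\qquad\lambda\ge2 .
\end{equation}
We combine this with an elementary remark. If $|V|,|V'|\le b$ and $\PP(|V-V'|>\eta)\le e^{-(2b+1)n^2}$, then
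\begin{equation}\label{swap}
\left|n^{-2}\log\EE e^{n^2V}-n^{-2}\log\EE e^{n^2V'}\right|\le\eta+o(1).
\end{equation}

\subsubsection{Orbits}

Let $O$ be a real orthogonal $m\times m$ matrix. We assume that, for some partition of the indices, $O_{ij}\ne0$ exactly when $i$ and $j$ are in the same part. Its \emph{orbit} is
\[
\cO_n(O)=\{D(O\otimes1_n)D':\ D,D'\in G_n^m\},
\]
where $G_n^m$ is the group of block diagonal matrices. Let $p_i$ be the projection on the $i$-th block. For a contraction $Y$ put $Y_{ij}=p_iYp_j$ and
\[
\dd_O(Y)=\sum_{i,j}\|Y_{ij}^*Y_{ij}-O_{ij}^2p_j\|_2^2+\sum_{i,j,i',j'}\|O_{ij'}O_{i'j'}O_{i'j}Y_{ij}-O_{ij}Y_{ij'}Y_{i'j'}^*Y_{i'j}\|_2^2 .
\]
This makes sense in any tracial von Neumann algebra. For matrices,
\begin{equation}\label{def}
\dist(Y,\cO_n(O))\le C\,\dd_O(Y)^{1/2}.
\end{equation}
To see this, fix $i',j'$ in each part. The first sum makes each $Y_{ij}/O_{ij}$ close to its polar part $W_{ij}\in G_n$, and the second makes it close to $W_{ij'}W_{i'j'}^*W_{i'j}$.

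\begin{lem}\label{avg}
Let $V$ be a function on $mn\times mn$ contractions, bounded by $b$ and $\ell$-Lipschitz for $\|\cdot\|_2$. Let $Y$ be a random contraction whose law is invariant under $Y\mapsto DYD'$. If $\PP(\dist(Y,\cO_n(O))>\eta)\le e^{-(2b+1)n^2}$, then
\[
\left|n^{-2}\log\EE e^{n^2V(Y)}-n^{-2}\log\int e^{n^2V(D(O\otimes1)D')}dD\,dD'\right|\le\ell\eta+o(1).
\]
\end{lem}

\begin{proof}
By invariance we may replace $V(Y)$ by $n^{-2}\log\int e^{n^2V(DYD')}dD\,dD'$. This function is $\ell$-Lipschitz and constant on the orbit. Apply \eqref{swap}.
\end{proof}

The next lemma turns exact statements into effective approximate ones. It is the usual argument behind moment hierarchies \cite{NPA}.

\begin{lem}\label{eff}
Let $f_1,\dots,f_q,g$ be real polynomials, with computable coefficients, in the real and imaginary parts of the traces of words in finitely many contractions. Suppose that in every tracial von Neumann algebra, $\max_if_i\le0$ implies $g\le0$. Then from $\eta>0$ one can compute $\theta>0$ such that $\max_if_i\le\theta$ implies $g\le\eta$.
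\end{lem}

\begin{proof}
The laws of contractions form a subset of a product of closed discs indexed by words. This subset is defined by a computable list of closed inequalities, expressing positivity and traciality. The list is incompatible with $\max f_i\le0$ and $g\ge\eta$. By compactness a finite part of it is already incompatible with them, even after all inequalities are relaxed by some $\theta>0$. This can be certified on a finite grid, so a search finds $\theta$.
\end{proof}

\section{Two rigid configurations}\label{rig}

\subsection{The Grover matrix}

Let $J$ be the $3\times3$ matrix of ones and $\Gamma=1-\frac23J$, the diffusion matrix of Grover's algorithm in dimension three. Let $p_1,p_2,p_3$ be projections with sum $1$ in a finite von Neumann algebra $\mathcal M$, with a faithful normal trace normalized by $\tau(p_i)=1$. For a contraction $Y$ put $q_i=Y^*p_iY$ and
\[
w(Y)=\sum_i\tau(p_iq_i),\qquad L(Y)=\diag(p_i+q_i)_{i\le3}+J\otimes1\in M_3(\mathcal M).
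\]
We write $\dim$ for the trace $\Tr\otimes\tau$ of a projection of $M_3(\mathcal M)$. For $Y=\Gamma\otimes1$ one has $w=1/3$ and $\dim\ker L=1$.

\begin{lem}\label{grover}
If $Y$ is unitary, then $2w(Y)-\dim\ker L(Y)\ge-1/3$. Equality implies $\dd_\Gamma(Y)=0$.
\end{lem}

\begin{proof}
Let $K$ be the kernel projection of $L(Y)$ and $V_1,V_2,V_3$ its rows. Then $p_iV_i=q_iV_i=0$ and $V_1+V_2+V_3=0$. With indices modulo $3$, set $S_i=p_iV_{i+1}$ and $T_i=q_iV_{i+1}$. Then
\[
V_i=S_{i+2}-S_{i+1}=T_{i+2}-T_{i+1},
\]
so $X=S_i-T_i$ does not depend on $i$.

The projection $z=\sum_ip_i\wedge q_i$ commutes with all the $p_i$ and $q_i$, so the problem splits along $z$. The part under $z$ contributes $\tau(z)$ to $w$. It contributes at most $\tau(z)$ to $\dim K$, because $S_1+S_2+S_3$ is injective on $K$. We now work under $1-z$, and show that there $s=\dim K$ satisfies $s\le1$ and $w\ge s/3$. This gives the lower bound $\tau(z)-s/3\ge-1/3$.

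On the kernel of $X$ we have $S_i=T_i$, with range in $p_i\wedge q_i=0$. So $X$ is injective on $K$. We work in the $*$-algebra of affiliated operators, and multiply $S_i,T_i,X$ on the right by $|X|^{-1}$. Writing $1$ for $K$, we may thus assume $X^*X=1$.

For $i\neq j$ we have $S_i^*S_j=T_i^*T_j=0$, whence $S_i^*X+X^*S_j=1$. Since there are three indices, $Z=S_i^*X$ does not depend on $i$, and $Z+Z^*=1$. Therefore
\[
N_i:=S_i^*S_i=T_i^*T_i,\qquad S_i^*T_i=N_i-Z,\qquad\|Z^{-1}\|\le2 .
\]
In particular $S_i$ is injective, so $s\le1$. The operators $e_i=S_iN_i^{-1/2}$ and $f_i=T_iN_i^{-1/2}$ are isometries from $K$ into $p_i$ and $q_i$. The inequality $\sum_iX^*e_ie_i^*X\le1$ reads $Z^*(\sum_iN_i^{-1})Z\le1$, so $\sum_iN_i^{-1}\le4$. Consequently
\[
\re\sum_ie_i^*f_i=3-\frac12\sum_iN_i^{-1}\ge1 .
\]
Using the $2$-norm of $\Tr\otimes\tau$, we get
\[
w\ge\sum_i\|e_i^*f_i\|_2^2\ge\frac13\Big\|\sum_ie_i^*f_i\Big\|_2^2\ge\frac s3 .
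\]

In the case of equality, $z=0$, $s=1$ and $e_i^*f_i=1/3$ for each $i$. Hence $N_i=3/4$ and $Z=1/2$. The $e_i$ are onto $p_i$ and $e_i^*X=1/\sqrt3$, so $X=\sum_je_j/\sqrt3$ and $f_i=\sum_j\Gamma_{ij}e_j$. Finally $p_iYp_j=Yq_ip_j=\Gamma_{ij}(Yf_i)e_j^*$, which gives $\dd_\Gamma(Y)=0$.
\end{proof}

\subsection{Perturbations of rank one}

Let $\cS$ be a partition of $\{1,\dots,m\}$, and let $\Pi_\cS$ be the orthogonal projection of $\RR^m$ on the vectors which are constant on each part. Put $a(i)=i$, and let $\ell$ be a function which is constant on each part and separates the parts. Diagonalize part by part:
\[
\diag(a)+\Pi_\cS=O_\cS\diag(b)O_\cS^T .
\]
On a part $S$, the $b(j)$, $j\in S$, are the $|S|$ distinct solutions of $\sum_{i\in S}(b-a(i))^{-1}=|S|$. The corresponding eigenvectors have entries proportional to $(b(j)-a(i))^{-1}$. So $O_\cS$ has no zero entry inside the parts.

\begin{lem}\label{cauchy}
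In a tracial von Neumann algebra, let $p_1,\dots,p_m$ be projections of trace $1/m$ with sum $1$, and write $\hat f=\sum f(i)p_i$. Let $Y$ be unitary and $R$ a projection. If $\hat a+R=Y\hat bY^*$ and $\hat\ell=Y\hat\ell Y^*$, then $\dd_{O_\cS}(Y)=0$.
\end{lem}

\begin{proof}
Put $Q_j=Yp_jY^*$. For each part $S$, the projection $p_S=\sum_{i\in S}p_i=\sum_{j\in S}Q_j$ commutes with $R$, and $\tau(Rp_S)=\sum_{i\in S}(b(i)-a(i))/m=1/m$. We may therefore assume that there is a single part, and then $\tau(R)=\tau(Q_j)$.

We have $Q_j=Q_jR\,(b(j)-\hat a)^{-1}$. So $Q_jR$ has left support $Q_j$, and by equality of traces its right support is $R$. Multiplying the identity on the right by $R$ then gives
\[
R=R(b(j)-\hat a)^{-1}R=\sum_i\frac{Rp_iR}{b(j)-a(i)}\qquad\text{for all }j .
\]
A Cauchy matrix is invertible, so $Rp_iR=R/m$. Thus $e_i=\sqrt m\,p_iR$ is an isometry from $R$ onto $p_i$. In the matrix units $e_ie_{i'}^*$, the operators $\hat a$ and $R$ are $\diag(a)$ and $\Pi_\cS$. Hence $Q_j=f_jf_j^*$ with $f_j=\sum_i(O_\cS)_{ij}e_i$, and $p_iYp_j=(O_\cS)_{ij}\,e_i(f_j^*Y)$.
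\end{proof}

\section{Localization near the Grover matrix}\label{loc}

In this section $N=3n+4M$ with $3n\le M$, and the constants $C$ are absolute. We cut $U$ into blocks $U_{mm'}$, $0\le m,m'\le4$. Block $0$ has size $3n$ and the other four have size $M$. Block $0$ is itself cut by three coordinate projections $p_1,p_2,p_3$ of rank $n$. The functions $w$ and $L$ of section \ref{rig} are taken with $\tau=n^{-1}\Tr$.

The indices $k,l$ always range over $\{1,2,3\}$. For a matrix of any shape, write $|X|^2=N^{-1}\Tr X^*X$. For $t\ge100$ let
\begin{align*}
E_t(U)={}&t\sum_{m=1}^4\big(|U_{m0}|^2+|U_{0m}|^2\big)+t^2\sum_k\big(|U_{k0}p_k|^2+|p_kU_{0k}|^2\big)\\
&+t^2\sum_{k\ne l}|U_{kl}|^2+t^3\sum_k\big(|U_{k4}|^2+|U_{4k}|^2\big),
\end{align*}
and consider the measure
\begin{equation}\label{rho}
\rho_t(dU)=\exp\big\{-N^2E_t(U)-\beta Mn(\log t)\,w(U_{00})\big\}\,dU .
\end{equation}
When $n/M$ is fixed, the exponent is $N\sum c_{ij}|U_{ij}|^2$ for a kernel $c$ which does not depend on $N$ and is constant on $7\times7$ blocks.

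\begin{prop}\label{local}
Given $\eta,\Lambda>0$, one can compute a rational $\epsilon>0$ and an integer $t$ such that, for $n=\epsilon M$,
\[
\rho_t\big(\dist(U_{00},\cO_n(\Gamma))>\eta\big)\le e^{-\Lambda n^2}\rho_t(G_N).
\]
\end{prop}

The proof compares two estimates. Put $Z_t=t^{-\frac\beta2(15M^2+12Mn)}$ and
\[
\Phi_t(Y)=\frac{\log\det(1+tL(Y))}{n\log t}+2w(Y).
\]

\begin{lem}\label{lower}
$\rho_t(G_N)\ge e^{-CN^2}t^{-Cn^2}Z_t\,t^{-\frac\beta2Mn(8+\frac23)}$.
\end{lem}

\begin{lem}\label{upper}
For any measurable set $\mathcal Y$ of contractions,
\[
\rho_t(U_{00}\in\mathcal Y)\le e^{CN^2}t^{Cn^2}Z_t\,\sup_{Y\in\mathcal Y}t^{-\frac\beta2Mn\Phi_t(Y)}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemmas \ref{grover} and \ref{eff} and by \eqref{def}, we can compute $\theta\in(0,1)$ with the following property. If $Y$ is a contraction and $K$ a projection with
\[
\|1-Y^*Y\|_2\le\theta,\qquad\|L(Y)K\|_2\le\theta,\qquad2w(Y)-\dim K\le-\tfrac13+\theta,
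\]
then $\dist(Y,\cO_n(\Gamma))\le\eta$.

Let $\mathcal Y$ be the set of contractions with $\|1-Y^*Y\|_2\le\theta$ and $\dist(Y,\cO_n(\Gamma))>\eta$. For $Y\in\mathcal Y$, take for $K$ the spectral projection of $L(Y)$ on $[0,\theta]$. The third condition must fail, so for large $t$
\[
\Phi_t(Y)\ge(9-\dim K)\Big(1+\frac{\log\theta}{\log t}\Big)+2w(Y)\ge8+\frac23+\frac\theta2 .
\]
The two lemmas give
\[
\rho_t(U_{00}\in\mathcal Y)\le e^{CN^2}\,t^{\,Cn^2-\beta\theta Mn/4}\rho_t(G_N).
\]
Choose $\epsilon\le\min(1/3,\theta/(8C))$. Then the factor in front of $\rho_t(G_N)$ is at most $\frac12e^{-\Lambda n^2}$ for $t$ large.

It remains to consider $\|1-U_{00}^*U_{00}\|_2>\theta$. As $1-U_{00}^*U_{00}=\sum_{m\ge1}U_{m0}^*U_{m0}$, this forces $E_t\ge\epsilon\theta^2t/2$. Since $\rho_t(G_N)\ge t^{-CN^2}$, this event is also negligible for $t$ large.
\end{proof}

\subsection{Proof of Lemma \ref{lower}}

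Let $\xi_1,\xi_2,\xi_3$ be the standard basis of $\RR^3$. Let $v_k$ be the projection on the line spanned by $\xi_{k+1}-\xi_{k+2}$, and $v_4$ the projection on the line spanned by $\xi_1+\xi_2+\xi_3$, all tensored with $1_n$. Then
\[
v_kv_4=0,\qquad v_kp_k=0,\qquad v_k(\Gamma\otimes1)=v_k .
\]
Put $r=t^{-1/2}$. Let $\mathcal B$ be the set of matrices $X$ such that, for $m\ge1$ and $k\ne l$,
\begin{gather*}
\|X_{mm}\|\le1,\qquad\|X_{00}\|,\|X_{m0}\|,\|X_{0m}\|\le r,\qquad\|X_{k4}\|,\|X_{4k}\|\le r^3,\\
\|X_{m0}(1-v_m)\|,\ \|(1-v_m)X_{0m}\|,\ \|X_{kl}\|\le r^2 .
\end{gather*}
Block multiplication shows that $\mathcal B\cdot\mathcal B\subset C\mathcal B$. The only term which is not immediate is $X_{k0}X'_{04}$, together with its mirror image, and it is $O(r^3)$ because $v_kv_4=0$. Hence $e^A-1\in C\mathcal B$ for $A\in\mathcal B$.

For anti-Hermitian $A\in\mathcal B$, the matrix $U=e^A\big((\Gamma\otimes1)\oplus1\big)$ therefore satisfies $E_t(U)\le C$ and $w(U_{00})\le\frac13+Cr$. On these matrices the density of $\rho_t$ is at least $e^{-CN^2}t^{-\beta Mn/3}$.

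We bound their Haar measure from below with Fact \ref{vol}, taking $A\in\frac15\mathcal B$. The three blocks $A_{kl}$, $k>l$, contribute $r^{6\beta M^2}$, and the three blocks $A_{4k}$ contribute $r^{9\beta M^2}$. Each of the four blocks $A_{m0}$ has $n$ columns at scale $r$ and $2n$ columns at scale $r^2$, and contributes $r^{5\beta Mn}$. The block $A_{00}$ contributes at least $r^{Cn^2}$. So the measure is at least $e^{-CN^2}t^{-Cn^2}Z_t\,t^{-4\beta Mn}$. \qed

\subsection{Proof of Lemma \ref{upper}}

Cover $\mathcal Y$ by at most $t^{Cn^2}$ balls of radius $t^{-1/2}$ for the operator norm, with centers in $\mathcal Y$. On each ball the term $\beta Mn(\log t)w$ varies by at most $CN^2$. So it is enough to prove, for a ball with center $Y$, that
\begin{equation}\label{goal}
\int_{\|U_{00}-Y\|\le t^{-1/2}}e^{-N^2E_t(U)}dU\le e^{CN^2}t^{Cn^2}Z_t\det(1+tL(Y))^{-\beta M/2}.
\end{equation}

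\medskip\noindent$\bullet$ \textbf{Reduction to the blocks below the diagonal.}
Let $T_m=(U_{m0},\dots,U_{m,m-1})$ for $1\le m\le4$. Write $T=(T_m)$ and $K_m=U_{m0}$, and define
\[
\cE(T)=t\sum_m|K_m|^2+t^2\sum_k\big(|K_kp_k|^2+|K_kY^*p_k|^2\big)+t^2\sum_{k>l}|U_{kl}|^2+t^3\sum_k\big(|U_{4k}|^2+|K_kK_4^*|^2\big).
\]
The blocks $(k,0)$ and $(k,4)$ of $UU^*$ vanish. This gives
\[
|K_kU_{00}^*p_k|\le|p_kU_{0k}|+\sum_{m\ne0,k}|U_{km}|,\qquad|K_kK_4^*|\le|U_{k4}|+\sum_l|U_{4l}| .
\]
Also $|K_k(U_{00}-Y)^*|\le t^{-1/2}|K_k|$. Hence $\cE(T)\le CE_t(U)$ on the domain of integration.

\medskip\noindent$\bullet$ \textbf{Comparison with Lebesgue measure.}
We generate the block rows of $U$ in the order $m=4,3,2,1$. Gaussian matrices have independent entries of variance $1/N$. Let $R_m$ be the projection on the span of the rows already generated, and $G_m$ a new $M\times N$ Gaussian matrix. The $m$-th block row $U_{m\bullet}$ is defined by the polar decomposition $G_m(1-R_m)=L_mU_{m\bullet}$. The positive matrices $L_m$ are independent of $U$. Put
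\[
\hat T_m=L_mT_m+t^{-3/2}G'_m ,
\]
where the $G'_m$ are further independent Gaussian matrices. With probability at least $1/2$, independently of $U$, all the $L_m$ and $G'_m$ have norm at most $3$. On this event $\cE(\hat T)\le C\cE(T)+C$.

Let $X_m$ be the submatrix of $U$ with block rows $>m$ and block columns $<m$. Given the previous steps, $\hat T_m$ is Gaussian, with independent rows of covariance $N^{-1}(1-X_m^*X_m+t^{-3})$. By concavity,
\[
\log(1-x+t^{-3})\ge-3x\log t\qquad(0\le x\le1).
\]
Normalize Lebesgue measure $d\hat T$ so that $e^{-\beta N^2|\hat T|^2/2}$ has integral one. Then the conditional density of $\hat T_m$ is at most $\exp\{3N^2(\log t)|X_m|^2\}$. These factors are absorbed by $e^{-N^2E_t/2}$, because $\sum_m|X_m|^2\le3E_t/t$ and $t\ge100$. Using the other half of $E_t$, we bound the left side of \eqref{goal} by
\[
e^{CN^2}\int e^{-N^2\cE(\hat T)/C}d\hat T\le e^{CN^2}\int e^{-\beta N^2\cE(\hat T)/2}d\hat T .
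\]
The last step is a dilation of $\hat T$ by a constant.

\medskip\noindent$\bullet$ \textbf{The Gaussian integral.}
We integrate the six $M\times M$ blocks and rescale each $K_m$ by $t^{-1/2}$. This produces the factor $Z_t$. Integrating $K_4$ then produces $\det(1+t\sum_kK_k^*K_k)^{-\beta M/2}$. Put $C_k=(1+tp_k+tY^*p_kY)^{-1}$. What remains is
\[
\prod_k(\det C_k)^{\beta M/2}\ \EE\det\Big(1+t\sum_kC_k^{1/2}W_kC_k^{1/2}\Big)^{-\beta M/2},
\]
where the $W_k$ are independent Wishart matrices $G^*G$, with $G$ Gaussian of size $M\times3n$.

The determinant is at least $1$, so we may replace $\beta M/2$ inside the expectation by $\alpha=\beta(M-3n)/2$. For $0\le W\le1$ and any rectangular $B$,
\[
\det(1+B^*WB)=\det(1+W^{1/2}BB^*W^{1/2})\ge\det W\,\det(1+B^*B).
\]
We apply this with $W=\bigoplus_k\min(W_k,1)$. The expectation is then at most
\[
\det\Big(1+t\sum_kC_k\Big)^{-\alpha}\Big(\EE\big[(\det W_1)^{-\alpha}e^{\alpha\Tr W_1}\big]\Big)^3 .
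\]
Since $\alpha\le\beta N/8$, the Wishart integral bounds the last expectation by
\[
C^{Mn}\prod_{j=1}^{3n}\Big(\frac{\beta N}2\Big)^{\alpha}\frac{\Gamma(\beta j/2)}{\Gamma(\beta j/2+\alpha)}\le e^{CN^2},
\]
where $\Gamma(\cdot)$ is Euler's function. Restoring the exponent $\beta M/2$ costs a factor $t^{Cn^2}$. Finally, the identity $\det(1+AB)=\det(1+BA)$ gives
\[
\prod_k\det C_k^{-1}\cdot\det\Big(1+t\sum_kC_k\Big)=\det\big(\diag(C_k^{-1})+tJ\otimes1\big)=\det(1+tL(Y)).
\]
This proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{main}}\label{red}

We pass from \eqref{gen} to \eqref{sph} through models with several Haar matrices and only pair interactions.

\begin{defn}
Let $\Omega_1,\dots,\Omega_r$ be finite sets with rational probability weights. For a real function $f$ on $\Omega_s$, let $\hat f$ be the $N\times N$ diagonal matrix which takes the value $f(\omega)$ with multiplicity $N$ times the weight of $\omega$. Put $\pi_s(f)=U_s\hat fU_s^*$, where the $U_s$ are independent Haar matrices. A \emph{coupling} is a term $\tr(\pi_s(f)\pi_{s'}(g))$ with $s\ne s'$. A \emph{model of type $(r,d)$} is a sum $H$ of a constant and at most $d$ couplings. We set $F_N(H)=N^{-2}\log\EE e^{N^2H}$.
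\end{defn}

A model of type $(2,d)$ without constant is a spherical integral \eqref{sph}.

We say that one class of models \emph{reduces} to another if the following holds. From two members $H,H'$ of the first class, on the same sets, and from $\delta>0$, one can compute a rational $\kappa$ and two members $K,K'$ of the second class, on the same sets, such that
\[
\limsup_N\big|\kappa^{-2}(F_N(K)-F_N(K'))-(F_{\kappa N}(H)-F_{\kappa N}(H'))\big|\le\delta .
\]
This relation is transitive. In the proofs we describe $K$ only. The model $K'$ is built from $H'$ with the same penalty terms, so that their free energies cancel in the difference. Each penalty is chosen after the terms already present, and strong enough for both $H$ and $H'$.

\subsection{From polynomials to thirteen matrices}

\begin{prop}\label{stepA}
The integrals \eqref{gen} with real coefficients reduce to models of type $(13,42)$.
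\end{prop}

\begin{proof}
Write $P=\sum_wc_ww$ as a sum over words, the same words being used for both polynomials. The constant term plays no role. We first rewrite the integral as a small lattice gauge theory.

\medskip\noindent$\bullet$ \textbf{Six frames.}
Give each occurrence of a letter in a word a left end and a right end, and let $\cX$ be the set of all ends. For an occurrence of $U_l$, the left end has side $0$ and the right end has side $1$. For $U_l^*$ the sides are exchanged. A \emph{junction} is the pair formed by the right end of an occurrence and the left end of the next one, in cyclic order. The junction which consists of the first end $x_w$ and the last end $y_w$ of a word is called \emph{closing}. We use six partitions of $\cX$:
\[
\begin{array}{lll}
\cS_0:\ \text{a single part},&\cS_1:\ \text{by index $l$ and side},&\cS_2:\ \text{by index $l$},\\
\cS_3:\ \text{by occurrence},&\cS_4:\ \text{by word},&\cS_5:\ \text{by junction}.
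\end{array}
\]
For each of the six \emph{links} $(s,s')=(1,0),(1,2),(3,2),(3,4),(5,0),(5,4)$, the partition $\cS_s$ refines $\cS_{s'}$.

Let $g^0,\dots,g^5$ be independent Haar elements of $G_n^\cX$, and put $T^s_{xy}=g^s_x(g^s_y)^*$. Let $E$ be the sum of the terms $\|T^s_{xy}-T^{s'}_{xy}\|_2^2$ over all links $(s,s')$ and all $x,y$ in a common part of $\cS_s$, omitting the closing junctions in the link $(5,4)$. Set
\[
W=-\lambda E+\sum_wc_w\re\tr\big(T^4_{x_wy_w}(T^5_{x_wy_w})^*\big).
\]
Multiplying all the $g^s$ on the left by the same element does not change $W$, so we may take $g^0=1$. For each index $l$, choose ends $x,y$ of index $l$ with sides $0,1$, and put $u_l=T^2_{xy}$.

We claim that under the measure proportional to $e^{-\lambda n^2E}$, the $u_l$ are independent Haar matrices. The terms of $E$ containing $g^4$ involve consecutive ends along each word, and these form a path. Along a path the $T^4_{xy}$ are independent Haar matrices, so integrating $g^4$ gives a constant. After that, integrating $g^3$ and $g^5$ gives constants for the same reason. The remaining density depends on $g^2$ only through the $T^2_{xy}$ with $x,y$ in a common part of $\cS_1$. It is invariant when $g^2$ is multiplied on the right by a constant matrix on each such part, and the claim follows.

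Suppose now that $E\le\eta^2$, and compute up to $C\eta$ in $\|\cdot\|_2$. The links $(1,0)$ and $(1,2)$ make $g^2$ constant on the parts of $\cS_1$. The links $(3,2)$ and $(3,4)$ then make $T^4$ equal to $u_l$ or $u_l^*$ on each occurrence. The last two links make $T^5$ equal to $1$ on all junctions, and $T^4$ equal to $1$ on those which are not closing. So $T^4_{x_wy_w}$ is $w(u)$. By \eqref{pen} and \eqref{swap}, for $\lambda$ large,
\begin{equation}\label{gauge}
\big|n^{-2}\log\EE e^{n^2W}-n^{-2}\log\EE e^{-\lambda n^2E}-F_n(P)\big|\le\delta/4 .
\end{equation}

Put $\Pi_s=g^s(\Pi_{\cS_s}\otimes1_n)(g^s)^*$. For a link $(s,s')$ and a function $f$ which is constant on the parts of $\cS_s$,
\[
\tr(\hat f\,\Pi_s\Pi_{s'})=\mathrm{const}-\sum_{S\in\cS_s}\frac{f(S)}{2|\cX||S||S'|}\sum_{x,y\in S}\|T^s_{xy}-T^{s'}_{xy}\|_2^2 ,
\]
where $S'\in\cS_{s'}$ is the part containing $S$. So $W$ is a constant plus six terms $\tr(\hat f\,\Pi_s\Pi_{s'})$.

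\medskip\noindent$\bullet$ \textbf{Realization of the frames.}
Let $N=|\cX|n$, so that $\kappa=1/|\cX|$. Let $a,b_s,\ell_s,O_s$ be the data of Lemma \ref{cauchy} for the partition $\cS_s$. We use thirteen Haar matrices. Seven of them define $\pi,\pi_0,\dots,\pi_5$ on the uniform set $\cX$. The other six define random projections $R_s$ of rank $n|\cS_s|$. The penalty
\[
E'=\sum_{s=0}^5\big(\|\pi(a)+R_s-\pi_s(b_s)\|_2^2+\|\pi(\ell_s)-\pi_s(\ell_s)\|_2^2\big)
\]
is a constant plus $24$ couplings, and its minimum is $0$.

Let $U$ and $U_s$ be the Haar matrices of $\pi$ and $\pi_s$, and put $Y_s=U^*U_s$. Under the measure proportional to $e^{-\lambda'N^2E'}$, the $Y_s$ are independent, and each has a law invariant under $Y_s\mapsto DY_sD'$. By \eqref{pen}, \eqref{def} and Lemmas \ref{cauchy} and \ref{eff}, for $\lambda'$ large each $Y_s$ is as close as we wish to $\cO_n(O_s)$, outside an event of probability $e^{-\Lambda n^2}$ with $\Lambda$ as large as we wish.

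If $Y_s=g^s(O_s\otimes1)D'$ and $f$ is constant on the parts of $\cS_s$, then
\[
U^*\big(\pi_s(fb_s)-\pi(fa)\big)U=\hat f\,\Pi_s .
\]
Let $V$ be obtained from $W$ by substituting $\pi_s(fb_s)-\pi(fa)$ for $\hat f\,\Pi_s$, and $\pi_{s'}(b_{s'})-\pi(a)$ for $\Pi_{s'}$. It is a function of the $Y_s$, and it consists of a constant and $18$ couplings. Take $K=-\lambda'E'+\kappa^2V$. Lemma \ref{avg}, applied to $\bigoplus_sY_s$, shows that $\kappa^{-2}(F_N(K)-F_N(-\lambda'E'))$ is within $\delta/4$ of $n^{-2}\log\EE e^{n^2W}$. Together with \eqref{gauge}, this proves the proposition.
\end{proof}

\subsection{From thirteen matrices to two}

The last two steps use the same construction. Let $H$ be of type $(r,d)$, in dimension $n$. Introduce independent copies $\tilde\pi_s$ of the $\pi_s$, and injective functions $\chi_s$ on $\Omega_s$. In each coupling of $H$, replace the second factor $\pi_{s'}(g)$ by $\tilde\pi_{s'}(g)$. Then subtract
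\[
\lambda E=\lambda\sum_s\|\pi_s(\chi_s)-\tilde\pi_s(\chi_s)\|_2^2 .
\]
The result $\tilde H$ has $d+r$ couplings, each between some $\pi_s$ and some $\tilde\pi_{s'}$. Under the measure proportional to $e^{-\lambda n^2E}$, the $U_s$ are still independent Haar matrices. Moreover $\|\pi_s(g)-\tilde\pi_s(g)\|_2\le C\sqrt E$. By \eqref{pen} and \eqref{swap}, for $\lambda$ large,
\begin{equation}\label{double}
|F_n(\tilde H)-F_n(-\lambda E)-F_n(H)|\le\delta/4 .
\end{equation}

Let $O$ be an $r\times r$ orthogonal matrix with no zero entry. Let $\Omega$ be the disjoint union of the $\Omega_s$, with the weights divided by $r$, and extend functions on $\Omega_s$ by zero. For a contraction $Y$ of size $rn$, define $V(Y)$ from $\tilde H$ by the substitution
\begin{equation}\label{subst}
\tr\big(\pi_s(f)\tilde\pi_{s'}(g)\big)\ \longrightarrow\ \frac1{nO_{ss'}^2}\Tr(\hat fY\hat gY^*).
\end{equation}
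If $Y=D(O\otimes1)D'$, the right side equals $\tr(D_s^*\hat fD_s\,D'_{s'}\hat gD_{s'}'^*)$. Therefore
\begin{equation}\label{orb}
n^{-2}\log\int e^{n^2V(D(O\otimes1)D')}dD\,dD'=F_n(\tilde H).
\end{equation}

\begin{prop}\label{stepB}
Models of type $(13,42)$ reduce to models of type $(3,58)$.
\end{prop}

\begin{proof}
Take $r=13$, $N=13n$ and $\kappa=1/13$. Let $a,b,O$ be the data of Lemma \ref{cauchy} for the partition of $\{1,\dots,13\}$ with a single part. We view $a$ and $b$ as functions on $\Omega$, constant on each $\Omega_s$. We use $\pi_1,\pi_2$ on $\Omega$ and a random projection $R$ of rank $n$. Put
\[
E'=\|\pi_1(a)+R-\pi_2(b)\|_2^2,\qquad Y=U_1^*U_2,\qquad K=-\lambda'E'+\kappa^2V(Y).
\]
This model has $3+42+13$ couplings. As in the previous proof, under the measure proportional to $e^{-\lambda'N^2E'}$ the matrix $Y$ satisfies the hypotheses of Lemma \ref{avg} when $\lambda'$ is large. We conclude by \eqref{orb} and \eqref{double}.
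\end{proof}

\begin{prop}\label{stepC}
Models of type $(3,58)$ reduce to spherical integrals \eqref{sph} with $d=68$.
\end{prop}

\begin{proof}
Take $r=3$ and $O=\Gamma$. Let $N=3n+4M$ and $\kappa=n/N$, with $n/M=\epsilon$ and $t$ given by Proposition \ref{local}. Label the rows and the columns of block $0$ by $\Omega$, and consider
\[
\int e^{n^2V(U_{00})}\rho_t(dU).
\]
This is an integral of the form \eqref{sph}. The kernel of $\rho_t$, together with the constant term of $V$, is constant on $7\times7$ blocks and so has rank at most $7$. Each of the $58+3$ terms \eqref{subst} adds a kernel of rank one, namely $\kappa\Gamma_{ss'}^{-2}f\otimes g$ extended by zero outside block $0$.

The measure $\rho_t$ is invariant under left and right multiplication by $G_n^3\oplus1$. By Proposition \ref{local}, with $\eta$ small and $\Lambda$ large, Lemma \ref{avg} applies to $Y=U_{00}$ under $\rho_t/\rho_t(G_N)$. We conclude again by \eqref{orb} and \eqref{double}.
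\end{proof}

If $P$ has real coefficients, Theorem \ref{main} follows by applying the three propositions to the pair $(P,0)$ and then using Fact \ref{cont}. For $\beta=1$ the imaginary parts of the coefficients do not contribute to \eqref{gen}. For $\beta=2$, Lemma \ref{cplx} in the appendix replaces $P$ by a pair of real polynomials, to which the three propositions apply. \qed

\section{Proofs of Theorems \ref{equiv} and \ref{undec}}\label{cons}

\subsection{Proof of Theorem \ref{equiv}}

The laws of bounded tuples form a compact metrizable space. On such a space, a large deviation principle is equivalent to the convergence of $N^{-2}\log\EE e^{N^2\Phi}$ for all continuous $\Phi$, by the lemmas of Varadhan and Bryc. It is also equivalent to the equality of the upper and lower local rates \cite[Chapter 4]{DZ}. We use one more statement.
\begin{enumerate}
\item[(o)] Let $D_1,\dots,D_k$ be uniformly bounded real diagonal matrices with spectral measures converging to $\mu_1,\dots,\mu_k$. Then $N^{-2}\log\EE e^{N^2\Phi}$ converges for every continuous function $\Phi$ of the law of $(U_jD_jU_j^*)_{j\le k}$.
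\end{enumerate}
The quantity in (o) is a uniformly continuous function of the spectral measures, uniformly in $N$.

\medskip\noindent$\bullet$ (a)$\Rightarrow$(b). By Theorem \ref{main}, $\limsup F_N(P)-\liminf F_N(P)\le2\delta$ for every $\delta$ when $P$ has rational coefficients. The general case follows by continuity.

\medskip\noindent$\bullet$ (b)$\Rightarrow$(c). Fix a law $\tau$, a finite set $\mathcal W$ of words and $\lambda>0$, and put $x_w=w(U)-\tau(w)$. For a Haar matrix $V$, the mean of $\tr(xVx^*V^*)$ is $|\tr x|^2$. Concentration of measure on $SO(N)$ and $SU(N)$ \cite[Section 4.4]{AGZ} gives, uniformly for $\|x\|\le2$,
\[
N^{-2}\log\int e^{-\theta N^2\re\tr(xVx^*V^*)}dV=-\theta|\tr x|^2+O(\theta^2)+o(1).
\]
Here the two components of the orthogonal group differ by a perturbation of rank one, which is covered by the $o(1)$. Introduce $q$ new Haar matrices for each word, and put
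\[
P=-\frac\lambda q\sum_{w\in\mathcal W}\sum_{j\le q}x_wV_{w,j}x_w^*V_{w,j}^* .
\]
Then $F_N(P)$ is within $C|\mathcal W|\lambda^2/q+o(1)$ of
\[
N^{-2}\log\EE\exp\Big\{-\lambda N^2\sum_{w\in\mathcal W}|\tr w(U)-\tau(w)|^2\Big\}.
\]
Letting $q\to\infty$, we see that this quantity converges. The infimum of its limit over $\lambda$ and $\mathcal W$ equals both the upper and the lower local rate at $\tau$. This proves (c).

\medskip\noindent$\bullet$ (c)$\Rightarrow$(o) and (d)$\Rightarrow$(o). After scaling, the $\mu_j$ are supported in $[-1,1]$. Let $X_j=(U_j+U_j^*)/2$ in the first case, and let $X_j$ be uniform on the unit ball in the second. Put
\[
E=\sum_j\sum_{m\le q}\Big(\tr X_j^m-\int x^md\mu_j\Big)^2 .
\]
By assumption
\[
N^{-2}\log\EE e^{N^2(\Phi-\lambda E)}-N^{-2}\log\EE e^{-\lambda N^2E}
\]
converges. The bound \eqref{pen} holds in both cases. So, for $q$ and then $\lambda$ large, the penalty forces the spectral measures to be close to the $\mu_j$, up to any prescribed exponential rate. Given their spectra, the $X_j$ are conjugated by independent Haar matrices. By \eqref{swap}, the difference above is therefore arbitrarily close to the quantity in (o).

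\medskip\noindent$\bullet$ (o)$\Rightarrow$(d). Condition on the spectra. These are independent log-gases on $[-R,R]$, whose empirical measures satisfy a large deviation principle \cite{Vo,HP}. By (o), uniform continuity and Varadhan's lemma, $N^{-2}\log\EE e^{N^2\Phi}$ converges for every continuous $\Phi$.

\medskip\noindent$\bullet$ (o)$\Rightarrow$(e)$\Rightarrow$(a). The block sums are traces of $f(D_1)Ug(D_2)U^*$, where $D_1,D_2$ have finitely many eigenvalues and $f,g$ are polynomials. So (o) gives (e). Varadhan's lemma then gives (a) for finitely supported measures, and Fact \ref{cont} extends it to all $\mu,\nu$. \qed

\subsection{Proof of Theorem \ref{undec}}

We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} in its synchronous form, as stated in \cite[Theorem 1.1]{BCV}. From a Turing machine one can compute finite sets of questions $x$ and answers $a$, and rational weights $\gamma_{xyab}\ge0$, with the following property. For finite-dimensional projection-valued measures $(e^x_a)_a$, consider the loss
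\[
\sum\gamma_{xyab}\tr(e^x_ae^y_b).
\]
If the machine halts, the loss is $0$ for some choice of the measures. If it does not halt, the loss is always at least $1/2$.

Choose distinct rationals $z_a\in(-1,1)$. Let $\phi_a$ be their Lagrange interpolation polynomials and $\varpi(z)=\prod_a(z-z_a)$. With $h_x=(U_x+U_x^*)/2$, put
\[
P=\sum\gamma_{xyab}\,\phi_a(h_x)\phi_b(h_y)+B\sum_x\varpi(h_x)^2 .
\]
Moving the eigenvalues of $h_x$ to the nearest $z_a$ changes it by at most $C\|\varpi(h_x)\|_2$, and turns the $\phi_a(h_x)$ into a projection-valued measure. So we can compute $B$ such that $\re\tr P\ge1/4$ in every dimension if the machine does not halt.

If it halts, $\tr P=0$ at $U_x=\sum_ae^{i\arccos z_a}e^x_a$. For $\beta=1$ we regard these as real matrices of twice the size. Taking direct sums and using Facts \ref{vol} and \ref{cont}, we obtain, for $\lambda\ge2$ and $N$ large,
\[
F_N(-\lambda P)\ge-C\log\lambda\quad\text{if the machine halts},\qquad F_N(-\lambda P)\le-\lambda/4\quad\text{otherwise}.
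\]
The constant $C$ is computed from $P$ alone.

Choose $\lambda$ with $\lambda/4\ge C\log\lambda+10$, and apply Theorem \ref{main} to $-\lambda P$ with $\delta=1$. For all large $N$, the difference $F_N(\mu,\nu)-F_N(\mu',\nu')$ is at least $-\kappa^2(C\log\lambda+2)$ in the first case, and at most $-\kappa^2(C\log\lambda+8)$ in the second. These bounds pass to the difference of the two upper limits, and to that of the two lower limits. Computing either kind of limit within $\kappa^2$ would thus decide the halting problem. \qed

\section{Appendix}

For $\beta=2$, a model with real coefficients is invariant under complex conjugation. We recover complex coefficients by breaking this symmetry with an auxiliary matrix.

\begin{lem}\label{cplx}
Let $\beta=2$. From $P$ and $\delta$ one can compute polynomials $P_1,P_2$ with real coefficients such that $\limsup_N|F_N(P_1)-F_N(P_2)-F_N(P)|\le\delta$.
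\end{lem}

\begin{proof}
Write $P=P'+iP''$ with $P',P''$ real. Add three variables $W,V_1,V_2$, and put
\[
E=\|W^2+1\|_2^2+\|[W,V_1]\|_2^2+\|[W,V_2]\|_2^2 .
\]
This is the normalized trace of a real polynomial $Q$. Take $P_1=P'+WP''-\lambda Q$ and $P_2=-\lambda Q$. By complex conjugation, $F_N(P'+iP'')=F_N(P'-iP'')$. In view of \eqref{swap}, it suffices to show that under $\PP_\lambda\propto e^{-\lambda N^2E}$, the matrix $W$ is close to one of the scalars $\pm i$ outside an event of probability $e^{-\Lambda N^2}$, with $\Lambda$ arbitrarily large.

Restricting $W$ to a ball around $i$ shows that the partition function is at least $(C\sqrt\lambda)^{-N^2}$. With $r=\lambda^{-1/2}\log\lambda$, the event $E>r^2$ is therefore negligible. If $E\le r^2$, then $W$ is within $r$ of $i(1-2R)$ for a projection $R$ of some rank $k$. Put $D=2k(N-k)$.

We use the covering estimates of \cite{Sz} in operator norm, and the fact that a $\|\cdot\|_2$-ball of radius $r$ has Haar measure at most $(Cr)^{N^2}$. The projections of rank $k$ are covered by $C^{N^2}r^{-D}$ balls of radius $r$. For each center, $W$ lies in a set of measure at most $(Cr)^{N^2}$. Each $V_j$ lies within $Cr$ of the unitary commutant of the center, a group of dimension $N^2-D$, and so in a set of measure at most $C^{N^2}r^D$.

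The $\PP_\lambda$-probability of rank $k$ is thus at most $(C\log\lambda)^{N^2}r^D$. For $\min(k,N-k)\ge\eta N$ and $\lambda$ large, this is negligible. For the other ranks, $W$ is within $r+2\sqrt\eta$ of $i$ or $-i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~Anderson, A.~Guionnet and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge Univ. Press, 2010.

\bibitem{BGH} S.~Belinschi, A.~Guionnet and J.~Huang, Large deviation principles via spherical integrals, \emph{Probab. Math. Phys.} 3 (2022), 543--625.

\bibitem{BCG} P.~Biane, M.~Capitaine and A.~Guionnet, Large deviation bounds for matrix Brownian motion, \emph{Invent. Math.} 152 (2003), 433--459.

\bibitem{BM} L.-P.~Bohnacker and R.~R.~M\"uller, On the asymptotic of coupled spherical integrals: an operator-valued extension of the free Fourier transform, arXiv:2608.03273.

\bibitem{BCV} L.~Bowen, M.~Chapman and T.~Vidick, The Aldous--Lyons conjecture II: undecidability, arXiv:2501.00173.

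\bibitem{CD} B.~Collins and K.~Dykema, A linearization of Connes' embedding problem, \emph{New York J. Math.} 14 (2008), 617--641.

\bibitem{CGM} B.~Collins, A.~Guionnet and E.~Maurel-Segala, Asymptotics of unitary and orthogonal matrix integrals, \emph{Adv. Math.} 222 (2009), 172--215.

\bibitem{CS} B.~Collins and P.~\'Sniady, New scaling of Itzykson--Zuber integrals, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 139--146.

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{GH} I.~Goldbring and B.~Hart, The universal theory of the hyperfinite II$_1$ factor is not computable, \emph{Bull. Symb. Log.} 30 (2024).

\bibitem{G02} A.~Guionnet, Large deviations upper bounds and central limit theorems for non-commutative functionals of Gaussian large random matrices, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 341--384.

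\bibitem{G04} A.~Guionnet, First order asymptotics of matrix integrals; a rigorous approach towards the understanding of matrix models, \emph{Comm. Math. Phys.} 244 (2004), 527--569.

\bibitem{GM} A.~Guionnet and M.~Ma\"{\i}da, A Fourier view on the $R$-transform and related asymptotics of spherical integrals, \emph{J. Funct. Anal.} 222 (2005), 435--490.

\bibitem{GMS} A.~Guionnet and E.~Maurel-Segala, Matrix models at low temperature, arXiv:2210.05239.

\bibitem{GZ} A.~Guionnet and O.~Zeitouni, Large deviations asymptotics for spherical integrals, \emph{J. Funct. Anal.} 188 (2002), 461--515.

\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HP} F.~Hiai and D.~Petz, \emph{The semicircle law, free random variables and entropy}, Amer. Math. Soc., 2000.

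\bibitem{Je} D.~Jekel, On counterexamples to the unification of free entropy, arXiv:2610.27243.

\bibitem{JNVWY} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen, $\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.

\bibitem{MM} A.~Maillard and J.-C.~Mourrat, Efficient computation of the asymptotics of extensive-rank HCIZ integrals, arXiv:2609.07771.

\bibitem{Ma} A.~Matytsin, On the large-$N$ limit of the Itzykson--Zuber integral, \emph{Nuclear Phys. B} 411 (1994), 805--820.

\bibitem{NPA} M.~Navascu\'es, S.~Pironio and A.~Ac\'{\i}n, A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations, \emph{New J. Phys.} 10 (2008), 073013.

\bibitem{OAI} OpenAI, A finite-entropy separation of microstates and nonmicrostates free entropy, preprint, 2026, github.com/openai/math.

\bibitem{Sz} S.~Szarek, Metric entropy of homogeneous spaces, \emph{Banach Center Publ.} 43 (1998), 395--410.

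\bibitem{Vo} D.~Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, II, \emph{Invent. Math.} 118 (1994), 411--440.

\end{thebibliography}

\end{document}
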